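\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A Short Proof that Graphs of Bounded Genus\\ have Bounded Queue-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin and Wood showed that the queue-number of a graph with Euler genus $g$ and maximum degree $\Delta$ is $O(g+\Delta^2)$. The dependence on $\Delta$ was later removed using the product structure theorem. We give a short, self-contained proof of the bound $4g+48$, regardless of degree. It uses no triangulations, Sperner's Lemma, treewidth or graph products. The planar case needs only a lemma about non-crossing chords on a line and one recursion. With a further argument, the method gives the asymptotically tight bound $O(\sqrt{g})$.
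\end{abstract}

\section{Introduction}

Dujmovi\'c, Morin and Wood~\cite{DMW19} bounded the queue-number of a graph in terms of its Euler genus and maximum degree. We give a simpler proof of their theorem, in which the degree plays no role.

We start with the definitions and some history. Fix a linear ordering $\prec$ of the vertices of a graph $G$. Two edges are \emph{nested} if both ends of one lie strictly between the ends of the other. A \emph{queue} is a set of edges containing no nested pair. The ordering, together with a partition of $E(G)$ into at most $k$ queues, is a \emph{$k$-queue layout}, and the least $k$ for which such a layout exists is the \emph{queue-number} of $G$. These notions are due to Heath, Leighton and Rosenberg~\cite{HLR92,HR92}, who conjectured a constant bound for planar graphs.

For $n$-vertex planar graphs, Di~Battista, Frati and Pach~\cite{DFP13} obtained the bound $O(\log^2 n)$, and Dujmovi\'c~\cite{Duj15} obtained $O(\log n)$. Bekos et al.~\cite{BFGMMRU19} then gave the bound $O(\Delta^6)$, where $\Delta$ is the maximum degree. This was sharpened and extended to surfaces as follows.\footnote{A sphere with $h$ handles and $c$ cross-caps has \emph{Euler genus} $2h+c$. The \emph{Euler genus} of a graph is the least Euler genus of a surface in which it embeds.}

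\begin{theorem}[\cite{DMW19}]
\label{Degree}
Let $G$ be a graph with Euler genus $g$ and maximum degree $\Delta$. Then the queue-number of $G$ is at most $4g+36\Delta^2+48\Delta+9$. If $G$ is planar, then it is at most $12\Delta^2+16\Delta+3$.
\end{theorem}

Soon afterwards, Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20} settled the conjecture with the bound $49$, and deduced the bound $4g+49$ for Euler genus $g$. A small adjustment of their proof gives $48$. Bekos, Gronemann and Raftopoulou~\cite{BGR23} claimed $42$ for planar graphs. Pupyrev found a gap in that argument~\cite{PupGap}, and his recent preprint~\cite{Pup33} refines the same approach to reach $33$.

The main contribution of this paper is a direct proof of the next two theorems.

\begin{theorem}
\label{Planar}
Every planar graph has a $48$-queue layout.
\end{theorem}

\begin{theorem}
\label{Genus}
Every graph with Euler genus $g$ has a $(4g+48)$-queue layout.
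\end{theorem}

These imply both bounds in Theorem~\ref{Degree}, since $48\leq 12\Delta^2+16\Delta+3$ for $\Delta\geq 2$, and one queue is enough for $\Delta\leq 1$.

We know of two earlier routes to Theorem~\ref{Degree}. The original one draws a planar graph on concentric circles, subdivides it, partitions the subdivision using an exponentially weighted dual tree, and then analyses each type of edge in turn. The route through product structure~\cite{DJMMUW20} combines three separate results: a partition of a triangulation into tripods, found with Sperner's Lemma, whose quotient has treewidth at most $3$; a queue layout of such quotients~\cite{DMW05,Wiechert17,ABGKP20}; and a lemma that lifts this layout to the original graph. Our proof uses none of these results. It orders the given graph directly, and a single argument verifies all $48$ queues. On the other hand, it does not match Pupyrev's constant, and it does not prove the product structure theorem.

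The method also determines the correct dependence on $g$, which was left open in~\cite{DJMMUW20}. The following result is proved in Appendix~\ref{Appendix} and is not used elsewhere.

\begin{theorem}
\label{Root}
Every graph with Euler genus $g\geq 1$ has queue-number $O(\sqrt{g})$.
\end{theorem}

This is tight, since $K_n$ has Euler genus $O(n^2)$ and queue-number $\lfloor n/2\rfloor$~\cite{HR92}.

Graphs are finite and simple. If $Z\subseteq V(G)$ induces a connected subgraph $G[Z]$, then $G/Z$ is obtained by contracting $G[Z]$ to one vertex. The \emph{BFS layering} of a connected graph from a vertex $r$ is $(V_0,V_1,\dots)$, where the \emph{layer} $V_i$ consists of the vertices at distance $i$ from $r$. Write $\ell(v):=i$ for $v\in V_i$. Thus $|\ell(v)-\ell(w)|\leq 1$ for each edge $vw$. A vertex ordering is \emph{layered} if $\ell(v)<\ell(w)$ implies $v\prec w$.

\section{Planar Graphs}

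Here we prove Theorem~\ref{Planar}, beginning with an outline. A walk around a spanning tree turns vertices into intervals and non-tree edges into non-crossing chords. We choose the tree so that vertices in the same layer get disjoint intervals. We then cut the line into segments, some of them paired, so that no chord leaves its segment or pair. After a rearrangement, the pairing splits into three order-preserving maps. The vertices whose intervals contain an endpoint of a segment are laid out at once. Each endpoint accounts for at most one vertex per layer, which is why degrees do not matter. Every remaining component is confined to one segment or pair, and is handled recursively.

Several ideas come from earlier work. Following BFS paths back to the boundary of a region, and cutting along such paths, is the basis of~\cite{DJMMUW20}, which builds on Pilipczuk and Siebertz~\cite{PS21}. Sorting by layer at the cost of a factor $3$ appears in~\cite{Wood05,DMW19}. Listing the parts of a recursive decomposition breadth-first, according to where they attach, is the method of~\cite{DMW05,Wiechert17,ABGKP20}. Lemma~\ref{Segments} adapts the breadth-first layout of outerplanar graphs~\cite{HLR92}. Its closest relative is in Pupyrev's work~\cite{Pup33}, which matches the vertex ordering to the cyclic order of the edges around each tripod in order to save queues.

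\subsection{Non-Crossing Chords}

An \emph{interval} is a closed bounded real interval of positive length. For intervals with disjoint interiors, $I<J$ means that $I$ is to the left of $J$. A \emph{chord} is a set of two real numbers, called its \emph{ends}. Chords $\{x,y\}$ and $\{x',y'\}$ \emph{cross} if $x<x'<y<y'$. A finite set of chords is \emph{non-crossing} if no two of them cross or share an end. The first lemma is folklore.

\begin{lemma}
\label{Walk}
Let $T$ be a spanning tree of a planar graph $H$, rooted at $\rho$. Then each vertex $v\neq\rho$ can be given an interval $I_v$, and each edge $vw$ of $H-\rho$ not in $T$ can be given a chord with one end in $I_v$ and the other in $I_w$, such that:
\begin{enumerate}[(a)]
\item $I_w\subseteq I_v$ if $v$ is an ancestor of $w$, and $I_v\cap I_w=\emptyset$ if neither is an ancestor of the other;
\item the set of chords is non-crossing.
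\end{enumerate}
\end{lemma}

\begin{proof}
Draw $H$ on the sphere. A thin neighbourhood $N$ of $T$ is a disc. Parametrise its boundary by a real interval, starting and finishing beside $\rho$. Let $I_v$ be the part that runs around the subtree rooted at $v$. Then (a) holds. A non-tree edge $vw$ meets the boundary once beside $v$ and once beside $w$, and these two points form its chord. Outside $N$, these edges are disjoint arcs in a disc, which gives (b).
\end{proof}

\begin{lemma}
\label{Segments}
Consider finitely many disjoint intervals, called \emph{blocks}, and a non-crossing set of chords with ends in the blocks. Then the blocks can be cut into finitely many intervals, called \emph{segments}, and there is a set $M$ of ordered pairs of distinct segments, with each segment in at most one pair, such that:
\begin{enumerate}[(a)]
\item the ends of each chord lie in one segment, or in the two segments of a pair in $M$;
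\item after reflecting every block and suitably permuting the blocks, $M$ can be $3$-coloured so that $\sigma<\sigma'$ implies $\tau<\tau'$ whenever $(\sigma,\tau)$ and $(\sigma',\tau')$ have the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Call distinct blocks $A$ and $B$ \emph{adjacent} if a chord joins them, and let $X_{AB}$ be the set of ends in $A$ of all such chords. Given two chords joining $A$ and $B$, any chord that starts between their ends in $A$ must finish between their ends in $A$ or between their ends in $B$. So for fixed $A$, the sets $X_{AB}$ appear one after another, without interleaving. Cut $A$ immediately to the left of each of these sets except the first. Let $\sigma_{AB}$ be the segment containing $X_{AB}$. (A block with no adjacent block is a single segment.) Let
\[
M:=\{(\sigma_{AB},\sigma_{BA}) : A \text{ and } B \text{ are adjacent and } A<B\}.
\]
A chord with both ends in $A$ passes over no point of any $X_{AB}$, and hence over no cut. This proves (a).

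For (b), let $d(A)$ be the least number of steps from the leftmost block to $A$, where each step is between adjacent blocks or consecutive blocks. If $A$ and $B$ are adjacent, then one cannot reach a block between them without visiting $A$ or $B$, since chords do not cross. Hence
\begin{equation}
\label{Under}
d(A')>\min\{d(A),d(B)\}\quad\text{whenever $A$ and $B$ are adjacent and $A<A'<B$.}
\end{equation}
Reflect every block, and sort the blocks by increasing $d$, keeping the original order in case of a tie. Give $(\sigma_{AB},\sigma_{BA})\in M$ the colour $d(B)-d(A)\in\{-1,0,1\}$.

Consider distinct pairs $(\sigma_{AB},\sigma_{BA})$ and $(\sigma_{A'B'},\sigma_{B'A'})$ of the same colour. We show that their first entries end up in the same order as their second entries. This is clear if $d(A)\neq d(A')$. So assume that $d(A)=d(A')$, and thus $d(B)=d(B')$. Then sorting preserves the order of $A,A'$ and the order of $B,B'$. Up to exchanging the two pairs, there are three cases, where blocks are compared in their original positions.
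\begin{itemize}
\item $A<A'$ and $B\neq B'$. If $B'<B$, then both $A'$ and $B'$ lie between $A$ and $B$, and one of them violates \eqref{Under}. So $B<B'$, as required.
\item $A=A'$ and $B<B'$. Since chords do not cross, $X_{AB'}$ was originally to the left of $X_{AB}$. After the reflection, $\sigma_{AB}<\sigma_{AB'}$, as required.
\item $A<A'$ and $B=B'$. Likewise, $X_{BA'}$ was originally to the left of $X_{BA}$. After the reflection, $\sigma_{BA}<\sigma_{BA'}$, as required.\qedhere
\end{itemize}
\end{proof}

For example, take blocks $1<2<3<4$ with adjacencies $12$, $14$, $23$, $24$ and $34$. The values of $d$ are $0,1,2,1$, and the segments are rearranged as follows:
\begin{align*}
\text{before:}\quad&[\sigma_{14}\,\sigma_{12}]\;\;[\sigma_{21}\,\sigma_{24}\,\sigma_{23}]\;\;[\sigma_{32}\,\sigma_{34}]\;\;[\sigma_{43}\,\sigma_{42}\,\sigma_{41}],\\
\text{after:}\quad&[\sigma_{12}\,\sigma_{14}]\;\;[\sigma_{23}\,\sigma_{24}\,\sigma_{21}]\;\;[\sigma_{41}\,\sigma_{42}\,\sigma_{43}]\;\;[\sigma_{34}\,\sigma_{32}].
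\end{align*}
The pairs of colour $1$ now match $\sigma_{12}<\sigma_{14}<\sigma_{23}$ to $\sigma_{21}<\sigma_{41}<\sigma_{32}$.

\subsection{The Layout}

The next lemma is stated so that it also applies to surfaces.

\begin{lemma}
\label{Layout}
Let $G$ be a connected graph with the BFS layering from a vertex $r$. Let $Z$ be a set of vertices such that $r\in Z$, $G[Z]$ is connected, and $G/Z$ is planar. Then $G-Z$ has a $48$-queue layout whose ordering is layered.
\end{lemma}

\begin{proof}
A \emph{piece} is a non-empty set $C\subseteq V(G)\setminus Z$ such that $G[C]$ and $G-C$ are both connected. Identifying components with their vertex sets, each component of $G-Z$ is a piece. Let $\partial C$ be the non-empty set of vertices in $C$ with a neighbour outside $C$.

\medskip\noindent\emph{Splitting a piece.}
Fix a piece $C$, and contract $G-C$ to a vertex $\rho$. The resulting graph $H$ is a minor of $G/Z$, so it is planar. Make $\rho$ the parent of each vertex in $\partial C$. For every other vertex in $C$, choose a neighbour in the preceding layer as its parent; this neighbour is in $C$. We obtain a spanning tree of $H$ in which no vertex of $C$ has a proper ancestor in its own layer.

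Apply Lemma~\ref{Walk} to this tree, and then apply Lemma~\ref{Segments} with the intervals $I_b$ ($b\in\partial C$) as blocks. Rearrange the blocks as in Lemma~\ref{Segments}(b), moving each interval $I_v$ with the block that contains it. All positions below refer to this new arrangement.

A \emph{link} is a pair in $M$, or a pair $(\sigma,\sigma)$ where $\sigma$ is any segment. Give the links of the second kind a fourth colour. Then:
\begin{enumerate}[(i)]
\item Distinct vertices of $C$ in the same layer have disjoint intervals.
\item If links $(\sigma,\tau)$ and $(\sigma',\tau')$ have the same colour and $\sigma<\sigma'$, then $\tau<\tau'$.
\item Each edge of $G[C]$ can be written as $vw$ so that $I_v$ meets $\sigma$ and $I_w$ meets $\tau$ for some link $(\sigma,\tau)$.
\end{enumerate}
For a non-tree edge, (iii) is Lemma~\ref{Segments}(a). For a tree edge, one interval contains the other, and we let $\sigma=\tau$ be any segment meeting the smaller one.

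Define the \emph{core} of $C$ to be
\[
S(C):=\{v\in C : I_v \text{ contains an endpoint of a segment}\},
\]
and call the components of $G[C\setminus S(C)]$ the \emph{children} of $C$. The core includes $\partial C$, and it includes the parent of each of its other vertices. So $G-C$ together with $S(C)$ induces a connected subgraph. Every child has a neighbour in this subgraph, and therefore every child is a piece.

The interval of a vertex outside the core meets only one segment. By (iii) and connectivity, the intervals of the vertices in a child $D$ all lie in $\sigma\cup\tau$ for one pair $(\sigma,\tau)\in M$, or all lie in one unpaired segment $\tau$. In either case, call $\tau$ the \emph{home} of $D$. We claim:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item Each edge of $G[C]$ with an end in $S(C)$ can be written as $vw$, and given a link $(\sigma,\tau)$, so that $I_v$ contains an endpoint of $\sigma$, and either $w\in S(C)$ and $I_w$ meets $\tau$, or $w$ is in a child with home $\tau$.
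\end{enumerate}
If both ends are in $S(C)$, take $v$, $w$ and the link from (iii). Otherwise, let $v$ be the end in $S(C)$, and let $\tau$ be the home of the child containing $w$. By (iii), $I_v$ meets a segment $\sigma$ that equals, or is paired with, the segment containing $I_w$. So $(\sigma,\tau)$ is a link. In both cases $I_v$ meets $\sigma$, and $I_v$ does not lie in the interior of $\sigma$ because $v\in S(C)$. Hence $I_v$ contains an endpoint of $\sigma$, which proves (iv).

\medskip\noindent\emph{The ordering.}
Start a list with the components of $G-Z$, in any order. Work through the list, splitting each piece and appending its children in the left-to-right order of their homes, with ties broken arbitrarily. Cores are non-empty, so this process ends, and the cores of the listed pieces partition $V(G)\setminus Z$. If $C$ is listed before $C'$, then the children of $C$ are listed before the children of $C'$.

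Let $\prec$ order the vertices of $G-Z$ first by layer, then by the place in the list of the piece whose core contains them, and then by their intervals in that piece from left to right. This is a linear ordering by (i).

\medskip\noindent\emph{The queues.}
Given an edge of $G-Z$, let $C$ be the smallest listed piece containing both its ends. At least one end is in $S(C)$. Write the edge as $vw$ with a link $(\sigma,\tau)$ as in (iv). Note that if $w$ is in a child $D$, then $w\in\partial D\subseteq S(D)$. Label the edge with:
\begin{itemize}
\item the number $\ell(w)-\ell(v)\in\{-1,0,1\}$;
\item whether or not $w\in S(C)$;
\item an endpoint of $\sigma$ (`left' or `right') that lies in $I_v$; and
\item the colour of $(\sigma,\tau)$.
\end{itemize}
There are $3\cdot2\cdot2\cdot4=48$ labels. Consider edges $vw$ and $v'w'$ with four distinct ends and the same label, where $v\prec v'$. Let $C,C'$ be their pieces, and let $(\sigma,\tau),(\sigma',\tau')$ be their links. It suffices to show that $w\prec w'$, since then the two edges are not nested.

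If $\ell(v)<\ell(v')$, then $\ell(w)<\ell(w')$ and we are done. So assume that $\ell(v)=\ell(v')$, and thus $\ell(w)=\ell(w')$.

If $C\neq C'$, then $C$ is listed before $C'$. Either $w$ and $w'$ are in the cores of $C$ and $C'$ respectively, or they are in the cores of a child of $C$ and a child of $C'$ respectively. In both cases $w\prec w'$.

If $C=C'$, then $I_v$ and $I_{v'}$ are disjoint and $I_v<I_{v'}$. These intervals contain corresponding endpoints of $\sigma$ and $\sigma'$, so $\sigma<\sigma'$. By (ii), $\tau<\tau'$. If $w,w'\in S(C)$, then the disjoint intervals $I_w$ and $I_{w'}$ meet $\tau$ and $\tau'$ respectively, so $I_w<I_{w'}$. Otherwise, $w$ and $w'$ are in the cores of children of $C$ with homes $\tau$ and $\tau'$ respectively. In both cases $w\prec w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Planar}]
Layouts of different components can be placed side by side, so assume that the graph is connected. Attach a new vertex $r$ of degree $1$, and apply Lemma~\ref{Layout} with $Z=\{r\}$.
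\end{proof}

\section{Graphs of Bounded Genus}

To prove Theorem~\ref{Genus} we need a suitable set $Z$. We use the same set as~\cite{DMW19}, given by the standard tree--cotree construction, but we contract it instead of deleting it. Two textbook facts are required~\cite{MT01}. If a connected graph is embedded in a surface of least Euler genus, then every face is an open disc. If a graph with $n$ vertices and $m$ edges is embedded in a surface of Euler genus $g$ with $f$ faces, all open discs, then $n-m+f=2-g$.

\begin{lemma}
\label{Contract}
Let $G$ be a connected graph with Euler genus $g\geq1$, with the BFS layering from a vertex $r$. Then there is a set $Z$, containing $r$ and at most $2g$ vertices of each layer, such that $G[Z]$ is connected and $G/Z$ is planar.
\end{lemma}

\begin{proof}
Embed $G$ in a surface of Euler genus $g$. Form a spanning tree $T$ by joining each vertex other than $r$ to a neighbour in the preceding layer. Let $F$ be a minimal subgraph of $G$ that contains $T$ and has only open discs as faces. Suppose that $F$ has two or more faces. The edges with a given face on exactly one side form a non-empty subgraph with all degrees even, so one of them is not in $T$. Deleting it merges two discs into one disc, contrary to minimality. Hence $F$ has one face, and by Euler's formula it has exactly $g$ edges not in $T$.

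Let $K$ consist of these $g$ edges and the paths in $T$ from their ends to $r$, and let $Z:=V(K)$. Then $K$ is connected and has at most $2g$ vertices in each layer. Since $K$ arises from $F$ by repeatedly deleting vertices of degree $1$, its complement in the surface is still an open disc. Collapsing $K$ to a point therefore turns the surface into a sphere, which contains a drawing of $G/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Genus}]
We may assume that $G$ is connected and, by Theorem~\ref{Planar}, that $g\geq1$. Take $Z$ from Lemma~\ref{Contract} and the layout of $G-Z$ from Lemma~\ref{Layout}. We finish as in~\cite{DMW19}. Insert each set $Z\cap V_i$ at the start of its layer. Colour $Z$ using $2g$ colours for the even layers and $2g$ other colours for the odd layers, with no colour repeated in a layer. Give each edge incident with $Z$ the colour of one of its ends in $Z$. In a layered ordering, two nested edges have four distinct ends within two consecutive layers, so their colours differ. Thus $4g$ further queues suffice.
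\end{proof}

For completeness, we note that~\cite{DMW19} also gives the bound $3k+4g$ when every planar induced subgraph of $G$ has a $k$-queue layout. The argument there replaces Lemma~\ref{Layout} as follows. Take a $k$-queue layout of the planar graph $G-Z$, write each edge as $vw$ with $v\prec w$, and split each queue into three according to $\ell(w)-\ell(v)$. For disjoint edges $vw$ and $v'w'$ in one class, $v\prec v'$ implies $w\prec w'$. This remains true after sorting the vertices by layer, keeping the old order within each layer.

\section{Excluded Minors}

Every proper minor-closed class has bounded queue-number, by a proof that relies on the graph minor structure theorem~\cite{DJMMUW20}. The recursion in Lemma~\ref{Layout} uses planarity only to split a single piece. Is there an equally direct way to split a piece of a $K_t$-minor-free graph?

\appendix
\section{A Square-Root Bound}
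\label{Appendix}

Malitz~\cite{Malitz94} proved the analogue of Theorem~\ref{Root} for stack layouts. To obtain it for queues, we enlarge $Z$ using Lemma~\ref{Segments}, and then order $Z$ by the random argument that gives $O(\sqrt{m})$ queues for graphs with $m$ edges~\cite{HLR92,DW04}. A \emph{rainbow} is a set of pairwise nested edges. For a fixed vertex ordering, a set of edges with no rainbow of size $k+1$ can be partitioned into $k$ queues~\cite{HR92}.

\begin{proof}[Proof of Theorem~\ref{Root}]
Assume that $G$ is connected, and take $T$ and $F$ from the proof of Lemma~\ref{Contract}. A thin neighbourhood $N$ of $T$ is a disc. As in Lemma~\ref{Walk}, give each vertex $v$ the arc $I_v$ of the boundary of $N$ that runs around its subtree, where $I_r$ is the whole boundary. Extend $N$ to a neighbourhood $N'$ of $F$ by attaching a narrow band along each of the $g$ edges in $E(F)\setminus E(T)$. The boundaries of $N$ and $N'$ share $2g$ arcs, which we take as blocks. The complement of $N'$ is a disc, so the edges not in $F$ give non-crossing chords along the boundary of $N'$. Cut the blocks into segments as in the proof of Lemma~\ref{Segments}(a). The adjacency graph of the blocks is outerplanar, so there are $O(g)$ segments.

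Let $Z$ be the set of vertices $v$ such that $I_v$ contains an endpoint of a segment. Arcs of vertices in the same layer are disjoint, so $Z$ has $O(g)$ vertices in each layer. Also, $Z$ is closed under taking parents in $T$, and it contains the ends of the edges in $E(F)\setminus E(T)$. Thus $G[Z]$ is connected and $Z$ includes the set from Lemma~\ref{Contract}, so $G/Z$ is planar. Give each component of $G-Z$ a home, just as children were given homes in the proof of Lemma~\ref{Layout}. Lay out $G-Z$ in $48$ queues as in that proof, starting the list with the components sorted by home. Insert each set $Z\cap V_i$ at the start of its layer, in an order to be chosen. It remains to bound the rainbows formed by edges incident with $Z$.

Let $U_{\tau,i}$ be the set of vertices in $V_i\setminus Z$ that have a neighbour in $Z$ and lie in a component with home $\tau$. These vertices are in the cores of their components, so distinct sets $U_{\tau,i}$ do not interleave in the ordering, and no vertex of $Z$ lies between two vertices of one such set. If $v\in Z$ has a neighbour in $U_{\tau,i}$, then, as in (iv), $I_v$ contains an endpoint of $\tau$ or of the segment paired with $\tau$. There are at most four such endpoints and three possible layers, so $U_{\tau,i}$ has at most $12$ neighbours in $Z$. Form a simple ordered graph $G'$ from the edges incident with $Z$ by identifying each non-empty set $U_{\tau,i}$ to one vertex. A rainbow of $s$ edges incident with $Z$ meets each $U_{\tau,i}$ at most $12$ times, so it yields a rainbow of at least $s/12$ edges in $G'$.

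Let $E_i$ be the set of edges of $G'$ with an end in $Z\cap V_i$ and no end in $Z\cap V_{i+1}$. These sets partition $E(G')$. The edges in $E_i$ meet $O(g)$ identified vertices, each of degree at most $12$, and $G[Z\cap(V_{i-1}\cup V_i)]$ has $O(g)$ edges by Euler's formula. Hence $m:=\max_i|E_i|$ is $O(g)$. Let $k:=\lfloor e\sqrt{m}\rfloor+1$.

For $i=0,1,\dots$ in turn, consider a uniformly random ordering of $Z\cap V_i$, with the earlier layers already fixed. Given $k$ disjoint edges in $E_i$, select an end in $Z\cap V_i$ from each, and condition on the positions of all unselected vertices. In a rainbow, the $j$-th end from the left is joined to the $j$-th end from the right. So at most one of the $k!$ arrangements of the selected ends gives a rainbow. The probability that $E_i$ contains a rainbow of size $k$ is therefore at most
\[
\binom{m}{k}\frac{1}{k!}\leq\Big(\frac{e^2m}{k^2}\Big)^{k}<1.
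\]
Fix an ordering of $Z\cap V_i$ with no such rainbow.

The ends of any rainbow in $G'$ lie within two consecutive layers, so it meets at most two of the sets $E_i$ and has fewer than $2k$ edges. Thus $24k$ queues suffice for the edges incident with $Z$, and $G$ has queue-number at most $24k+48=O(\sqrt{g})$.
\end{proof}

\end{document}
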